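\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\H}{\mathcal H}
\renewcommand{\S}{\mathcal S}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\Lin}{\mathcal L}
\newcommand{\Cu}{\mathcal C_u}
\newcommand{\Ci}{\mathcal C_i}
\newcommand{\ol}{\omega^{\rm lin}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\jp}[1]{\langle#1\rangle}
\newcommand{\ba}{{\bf a}}

\title{Downstream asymptotics of time-periodic wakes:\\
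a short proof through the complex velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We consider stationary and time-periodic Navier--Stokes flows in a half-plane
behind an obstacle. Van Baalen parametrized these flows by boundary data and
expanded them downstream, through the terms of order $x^{-1}\ln x$ and $x^{-1}$.
We give a short proof of both results, in the same norms and with the same
uniformity in the frequency. Written for the complex velocity, the problem
involves only a scalar Bessel kernel, the Cauchy kernel and a one-sided
exponential. One lemma on moments then serves for existence and for both orders of
the expansion. The expansions, and a statement on the symmetric part of the data,
need lower bounds on a weight exponent that the original statements omit. We
supply these bounds and show by examples that they cannot be lowered.
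\end{abstract}

\section{Introduction}

We study the Navier--Stokes equations
\begin{equation}\label{NS}
\partial_t{\bf u}+{\bf u}\cdot\nabla{\bf u}=\Delta{\bf u}-\nabla{\sf p},\qquad
\nabla\cdot{\bf u}=0,\qquad {\bf u}\to(1,0)\ \text{ at infinity},
\end{equation}
in $\Omega_+=[x_0,\infty)\times{\bf R}$, for flows that are stationary or periodic
in time with frequency $\tau>0$. The half-plane stands for the region behind an
obstacle, and we want the shape of the wake as $x\to\infty$.

Write ${\bf u}=(1+u,v)$ and $\omega=\partial_xv-\partial_yu$, and set
\[
G=\frac{e^{-y^2/4x}}{\sqrt{4\pi x}},\qquad
\Phi=\int_0^yG\dd y,\qquad N=\frac1{2\pi(x-iy)}.
\]
Van Baalen \cite{vB} parametrized a class of solutions of \eqref{NS} by data on
the line $x=x_0$. He also compared these solutions with the profiles
\begin{equation}\label{profile}
\begin{split}
u_\ba+iv_\ba&=a_1(G-iG_y)+2(a_2+ia_3)N-\tfrac12a_5(G^2-\Phi G_y)
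+(a_4+a_6\ln x)G_y,\\
\omega_\ba&=-a_1G_y,
\end{split}
\end{equation}
which we have put in complex form. Here $a_2,a_3$ are periodic in $t$ and the other
coefficients are constant. His errors are $O(x^{-9/8+\varphi_0})$ for $u$ and
$O(x^{-3/2+\varphi_0})$ for $v$ and $\omega$, with $\varphi_0$ small.

For stationary flows, formal expansions of this kind go back to Imai \cite{Imai},
who used the complex velocity, and to Chang \cite{Chang}. Rigorous asymptotics in
exterior domains are due to Smith, Babenko and Clark \cite{Smith,Bab,Clark}; see
also \cite{Galdi,GW}. The half-plane problem, with $x$ as evolution variable, was
first treated in \cite{Wit,vB02,HW}. Later work includes estimates of
time-periodic Oseen fundamental solutions \cite{EK}, their use for the vorticity in
three dimensions \cite{EG}, and expansions of stationary flows in the whole plane
\cite{Wat}. We know of no second proof of the results of \cite{vB}.

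The proof in \cite{vB} diagonalizes a $4\times4$ system and estimates more than a
dozen kernels separately. Three observations shorten it.
\begin{itemize}
\item For $u+iv$, the time-periodic Oseen kernel differs from its classical
stationary form only through an operator $T$, where $1-T$ is convolution with a
probability density.
\item All estimates at the parabolic scale $y\sim\sqrt x$ rest on one pointwise
bound for a Bessel function and one Taylor expansion.
\item The second-order profile solves an inhomogeneous heat equation. After it is
subtracted, the lemma that gave the first order gives the second.
\end{itemize}
We take from \cite{vB} the norms, the parametrization, the profiles, the
contraction for large $x_0$, and the plan of expanding $v$ before $u$. We use none
of its lemmas. Expansion in moments is a standard tool for parabolic equations; see
\cite{DZ,GaW}.

\subsection{Reformulation of the problem}

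Let $z=u+iv$, $D=\partial_x+i\partial_y$, $\bar D=\partial_x-i\partial_y$ and
$L=\partial_t+\partial_x-\Delta$. As $\Omega_+$ is simply connected, the
differential equations in \eqref{NS} are equivalent to
\begin{equation}\label{PDE}
\bar Dz=i\omega,\qquad L\omega=-\Im DF,\qquad\text{where }
F=i\bar z\omega=Q+iP,\quad Q=v\omega,\quad P=u\omega.
\end{equation}
Solutions are understood in the sense of distributions in $x>x_0$.

We write $\star$ for convolution in $y$. We write $*$ for convolution in $(x,y)$,
with sources extended by zero to $x<x_0$. With the kernels $E,K$ and operators
$T,Z,\H,\Pi$ of Section \ref{sec:int}, put $\Psi=E*F$ and $\ol=K(x-x_0)\star w$.
The integral form of \eqref{PDE} is
\begin{align}
\omega&=\ol-\Im D\Psi,\label{Iw}\\
z&=Z\ol+N(x-x_0)\star\zeta+\Re\Psi-(1-T)\Psi-T(D\Psi+N*F),\label{Iz}\\
\zeta&=\nu+i\mu-\tfrac12T\Pi\big(z(x_0)^2\big),\qquad\mu=\H\nu.\label{Izeta}
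\end{align}
The data $\nu,w$ are real functions of $(y,t)$. The quadratic term in
\eqref{Izeta} is there to make them coincide with the data of \cite{vB}.

\subsection{Definitions}

For $f=\sum_nf_n(y)e^{in\tau t}$ let $\|f\|_m=\sum_n\|f_n\|_{L^m({\bf R})}$. Thus
$f_0$ is the time average. These norms obey the H\"older and interpolation
inequalities, and do not increase on taking real or imaginary parts. Let
$\jp y=(1+y^2)^{1/2}$ and
\[
\M f=\int_{\bf R}f\dd y,\qquad \S f(y)=f(y)+f(-y),\qquad
\I f=\tfrac12\int_{-\infty}^yf-\tfrac12\int_y^\infty f.
\]
We write $f\in L^1_\gamma$ if $\|\jp y^\gamma f\|_1<\infty$. Throughout,
\begin{equation}\label{par}
\begin{gathered}
\beta>\tfrac32,\quad 1<p\le q<\infty,\quad 2<r<\infty,\quad
1-\tfrac1p<\varphi<\tfrac12,\quad 0\le\eta\le\xi\le\tfrac12,\\
\varphi\le\xi,\quad 2\varphi+4\eta<1,\quad 2\varphi+\eta-\xi<\tfrac12,\quad
x_0\ge2,\quad \jp\tau/\tau\le\jp{x_0}^\varphi.
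\end{gathered}
\end{equation}
The last condition is dropped for stationary flows. The conditions on the exponents
follow from those of \cite[Definition 1.2]{vB}, where
$\frac{13}7\le\beta\le3$. (Our references are to the arXiv version.) With
$\varpi_x=(1+|y|/\sqrt x)^\beta$, define on the line of abscissa $x$
\begin{align*}
|f|_U&=x^{\frac12}\|f\|_\infty+x^{\frac12-\frac1q}\|f\|_q
 +x^{1-\frac1{2r}-\eta}\|\partial_yf\|_r,\\
|f|_V&=x^{1-\varphi}\|f\|_\infty+x^{1-\varphi-\frac1p}\|f\|_p
 +x^{\frac32-\frac1{2r}-\xi}\|\partial_yf\|_r,\\
|f|_W&=x^{\frac34}\|\varpi_xf\|_2+x^{\frac32}\|\partial_yf\|_\infty
 +x\|\partial_yf\|_1,\\
[f]_x&=\|f\|_\infty+x^{-\frac14}\|\varpi_xf\|_2.
\end{align*}

\begin{definition}
$\W$ is the Banach space of pairs $X=(z,\omega)$, with $\omega$ real, whose Fourier
coefficients are continuous on $\Omega_+$ and for which
\[
\|X\|=\sup_{x\ge x_0}\big(|u|_U+|v|_V+|\omega|_W\big)<\infty.
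\]
The class $\Cu$ consists of the solutions of \eqref{PDE} in $\W$.
\end{definition}

This norm is equivalent to that of \cite{vB}, uniformly in $x_0$. We do not pass to
the closure of the test functions, since that would exclude $u=a_1G$. For a
solution, $\partial_xz=i\partial_yz+i\omega$, so $\nabla z$ is bounded in
$L^r({\rm d}y)$. By Morrey's inequality, $z$ is uniformly H\"older continuous in
$(x,y)$, and the condition at infinity in \eqref{NS} follows.

\begin{definition}
Let $\|(\zeta,w)\|_0=|\Re\zeta|_U+|\Im\zeta|_V+|w|_W$, evaluated at $x=x_0$. The
class $\Ci$ consists of the real pairs $(\nu,w)$ with $\M w_0=0$ whose norm
$\|(\nu+i\H\nu,w)\|_0$ is finite. For such a pair we set $b=-\I w_0$.
\end{definition}

\subsection{Main results}

\begin{theorem}\label{thm:exist}
There are $C,c,\kappa>0$, depending only on the exponents in \eqref{par}, such that
the following holds.
\begin{enumerate}
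\item[(a)] Every $X\in\Cu$ satisfies \eqref{Iw}--\eqref{Izeta} for exactly one pair
$(\nu,w)\in\Ci$, called its data. If $\|X\|\le x_0^\kappa$, the data have norm at
most $C\|X\|$.
\item[(b)] Every pair in $\Ci$ of norm $\rho\le cx_0^\kappa$ is the data of some
$X\in\Cu$ with $\|X\|\le C\rho$. No other solution of norm at most $Ccx_0^\kappa$
has these data.
\item[(c)] Let $X\in\Cu$, $\varphi<\varphi_0<\frac12$, $\gamma=\frac12-\varphi_0$
and $\beta>2-\varphi_0$. Assume $\||y|^{1/2}z(x_0)\|_4<\infty$. Then
$\S z(x_0)\in L^1_\gamma$ if and only if $\S\nu,\S\mu\in L^1_\gamma$.
\end{enumerate}
\end{theorem}

For any fixed $\rho$, part (b) applies once $x_0$ is large, uniformly in $\tau$.
So this is \cite[Theorem 1.4]{vB}.

\begin{theorem}\label{thm:asym}
Let $X\in\Cu$, $\varphi<\varphi_0<\frac12$ and $a_1=\M b+\int_{\Omega_+}Q_0$.
\begin{enumerate}
\item[(a)] If $\beta\ge\frac52-2\varphi_0$, then
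\[
\|u-a_1G\|_\infty+\|v\|_\infty=O(x^{-1+\varphi_0}),\qquad
[\omega-\omega_\ba]_x=O(x^{-\frac32+\varphi_0}).
\]
\item[(b)] Let $0<\sigma<\frac12-\varphi_0$ and $\beta\ge\frac52+2\sigma$, and
assume $\S\nu,\S\mu\in L^1_{1/2-\varphi_0}$. Set
\[
a_2+ia_3=\tfrac12\M\S(\nu+i\mu)-\int_{\Omega_+}Q_0,\qquad
a_5=a_1^2,\qquad a_6=-\frac{a_1(a_3)_0}\pi.
\]
Then there is a constant $a_4$ such that
\[
\|u-u_\ba\|_\infty=O(x^{-1-\sigma}),\qquad
\|v-v_\ba\|_\infty=O(x^{-\frac32+\varphi_0}).
\]
\end{enumerate}
\end{theorem}

Part (a) contains the bounds $\|\omega-\omega_\ba\|_1=O(x^{-1+\varphi_0})$ and
$\||y|^{\beta_0}(\omega-\omega_\ba)\|_2=O(x^{-5/4+\beta_0/2+\varphi_0})$ for
$0\le\beta_0\le\beta$. For $\varphi_0<\frac18$, the choice
$\sigma=\frac18-\varphi_0$ in (b) gives the error $x^{-9/8+\varphi_0}$. These are
the conclusions of \cite[Corollaries 1.7 and 1.8]{vB}.

Our lower bounds on $\beta$ all hold in these cases when $\beta=3$. They do not
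appear in the statements of \cite{vB}, although the proofs there use moments of $b$
that require them. They cannot be avoided.

\begin{proposition}\label{prop:sharp}
Assume \eqref{par}, $\beta\ge\frac{13}7$ and $\varphi<\varphi_0<\frac12$. Each of
the following conclusions fails for some stationary solution in $\Cu$:
\begin{enumerate}
\item[(i)] that of Theorem \ref{thm:asym}(a), if $\beta<\frac52-2\varphi_0$;
\item[(ii)] the bound $u-u_\ba=O(x^{-9/8+\varphi_0})$, if $\varphi_0<\frac18$ and
$\beta<\frac{11}4-2\varphi_0$;
\item[(iii)] that of Theorem \ref{thm:exist}(c), if $\beta<2-\varphi_0$.
\end{enumerate}
The remaining hypotheses hold in these examples, and in (i) and (ii) the failure
occurs for every choice of the coefficients.
\end{proposition}

\begin{remark}
Our coefficients differ from those printed in \cite[Corollary 1.8]{vB} by the sign
of $\int Q_0$ in $a_1$, the factor $\frac12$ in $a_2,a_3$, and the factor $-1/\pi$
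in $a_6$. As a check on the last one, a transverse velocity $a_3/\pi x$ shifts the
Gaussian $a_1G$ by $(a_3/\pi)\ln x$.
\end{remark}

A stationary flow past a smooth obstacle at rest is called \emph{physically
reasonable} if $z=O(R^{-1/4-\epsilon})$ for some $\epsilon>0$. Here and below,
$R=(x^2+y^2)^{1/2}$.

\begin{corollary}\label{cor:PR}
For large $x_0$, a physically reasonable flow lies in $\Cu$, with $\beta$
arbitrarily large and $\varphi$ arbitrarily small. It satisfies the weighted
conditions in Theorem \ref{thm:exist}(c). Hence $(u,v,\omega)$ differs from
$(u_\ba,v_\ba,\omega_\ba)$ by $O(x^{-3/2+\epsilon})$ for every $\epsilon>0$,
uniformly in $y$.
\end{corollary}

\subsection{Structure of the paper}

Section \ref{sec:int} checks the integral formulation and Section \ref{sec:est}
estimates its terms. Theorem \ref{thm:exist}(a,b) follows in Section
\ref{sec:ex}, and Theorem \ref{thm:asym} in Sections \ref{sec:as} and
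\ref{sec:ref}. Section \ref{sec:bd} proves Theorem \ref{thm:exist}(c) and
Proposition \ref{prop:sharp}. Section \ref{sec:PR} proves Corollary \ref{cor:PR}.
The bounds on the Bessel kernel are in the appendix.

Besides textbook inequalities, the two theorems use only Mikhlin's theorem
\cite{Stein}: a symbol with $|m(k)|+|km'(k)|\le1$ for $k\ne0$ defines an operator
on $L^s({\bf R})$, $1<s<\infty$, with norm bounded in terms of $s$.

\section{Integral formulation}\label{sec:int}

All operators act separately on each mode $n$. We use $\hat f(k)=\int e^{iky}f\dd y$,
so that $\partial_y$ has symbol $-ik$. Let
\[
\lambda=\sqrt{\tfrac14+k^2+in\tau}-\tfrac12,\qquad\text{so that}\qquad
\lambda(1+\lambda)=k^2+in\tau.
\]
Then $\Re\lambda\ge0$, $|1+\lambda|\ge|k|$ and $|\partial_k\lambda|\le1$. On the mode
$n$, the operator $L$ has the fundamental solution
\[
E_n=\frac{e^{x/2}}{2\pi}\,{\sf K}\Big(\sqrt{\tfrac14+in\tau}\;R\Big),\qquad
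{\sf K}(s)=\int_1^\infty\frac{e^{-s\theta}\dd\theta}{\sqrt{\theta^2-1}},
\]
where ${\sf K}$ is the modified Bessel function of order zero. For $x>0$ its symbol
is $e^{-\lambda x}/(1+2\lambda)$, so $K=E-2\partial_xE$ has symbol $e^{-\lambda x}$.
Both $E$ and $K$ preserve real functions.

The Hilbert transform $\H$ has symbol $i\operatorname{sign}k$, and
$\Pi=\frac12(1+i\H)$ projects onto $k<0$. The Cauchy kernel satisfies
$\bar DN=\delta$. The symbol of $N(x)$ is $1_{k<0}\,e^{-|kx|}$ for $x>0$ and
$-1_{k>0}\,e^{-|kx|}$ for $x<0$. In particular, if $\zeta=\Pi\zeta$, then
$N(x-x_0)\star\zeta$ is the Poisson integral of $\zeta$.

Let $Y=\partial_y+n\tau$ and $T=\partial_yY^{-1}$. For $n=0$ this means $Y^{-1}=\I$
and $T=1$. For $n\neq0$, the operator $1-T=n\tau Y^{-1}$ is convolution with the
probability density $|n\tau|e^{-n\tau y}1_{ny>0}$. Thus $T$ has norm at most $2$ on
every $L^m$, and
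\begin{equation}\label{Tid}
T\partial_t=i(1-T)\partial_y.
\end{equation}
Finally, with $J=(1+\lambda)^{-1}=\int_0^\infty e^{-s}K(s)\dd s$, put
\begin{equation}\label{Z}
Z=-Y^{-1}+T(i+J\partial_y)-i(1-T)J.
\end{equation}
The symbol of $YZ$ is $k-1-\lambda$. Since
$(k-1-\lambda)(\lambda+k)=-i(n\tau-ik)$, that of $Z$ is $-i/(\lambda+k)$.

We write \eqref{Iw}--\eqref{Iz} as $X=\Lin(\zeta,w)+\B(X,X)$, where
\begin{align*}
\Lin(\zeta,w)&=\big(Z\ol+N(x-x_0)\star\zeta,\ \ol\big),\\
\B(X,X')&=\big(\Re\Psi-(1-T)\Psi-T(D\Psi+N*F),\ -\Im D\Psi\big),\qquad
F=i\bar z\omega'.
\end{align*}
The convergence of the integrals is shown in Section \ref{sec:est}.

\begin{lemma}\label{lem:alg}
In $x>x_0$, the pair $\Lin(\zeta,w)$ solves $\bar Dz=i\omega$, $L\omega=0$, and the
pair $\B(X,X')$ solves $\bar Dz=i\omega$, $L\omega=-\Im DF$.
\end{lemma}

\begin{proof}
On $\ol$, the operator $\bar D$ acts as $-(\lambda+k)$. This gives the first claim.
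For the second, $L\Psi=F$ gives the vorticity equation, and also
$\bar D(D\Psi+N*F)=\Delta\Psi+F=(\partial_t+\partial_x)\Psi$. By \eqref{Tid},
\[
\bar D\big[(1-T)\Psi+T(D\Psi+N*F)\big]
=\partial_x\Psi-i(1-T)\partial_y\Psi+T\partial_t\Psi=\partial_x\Psi.
\]
It remains to note that $\bar D\Re\Psi-\partial_x\Psi=-i\Im D\Psi$.
\end{proof}

For a solution, $F=\bar D(\frac12z^2)+2Q$. The Cauchy--Pompeiu formula on large
rectangles then gives $N*F=\frac12z^2-\frac12N(x-x_0)\star z(x_0)^2+2N*Q$. Hence
\eqref{Iz}--\eqref{Izeta} become
\begin{equation}\label{Iz2}
z=Z\ol+N(x-x_0)\star(\nu+i\mu)+\Re\Psi-(1-T)\Psi-T\big(D\Psi+\tfrac12z^2+2N*Q\big).
\end{equation}
Equations \eqref{Iw} and \eqref{Iz2} are those of \cite[Section 2]{vB}, regrouped.
In the notation used there, $Z=\mathcal L_u+i\mathcal L_v$,
$T=\mathcal L_1-i\mathcal L_2$ and $-\frac12z^2=S-iR$, while $-2TN*Q$ collects the
integrals containing $e^{-|k||x-\tilde x|}$. (The factor $|k|$ in $\mathcal L_2$
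should read $k$, as the derivation there shows.) So $\nu$ and $w$ have the same
meaning in both papers.

\section{`Evolution' estimates}\label{sec:est}

In this section and the next, constants in $\lesssim$ depend only on the exponents.
The number $\kappa>0$ is chosen small in terms of them.

\subsection{Preliminaries}

Let $|\cdot|_{U_*}$, $\|\cdot\|_*$ and $\W_*$ correspond to the choice $q=p$,
$\eta=0$. H\"older's inequality and \eqref{par} give
\begin{gather}
\|f\|_m\lesssim x^{\frac1{2m}}[f]_x\quad(1\le m\le\infty),\qquad
\||y|^\gamma f\|_1\lesssim x^{\frac{1+\gamma}2}[f]_x\quad
(0\le\gamma<\beta-\tfrac12),\label{el1}\\
x[f]_x\lesssim|f|_W,\qquad
|f|_U\lesssim|f|_{U_*}\lesssim|f|_V\lesssim x^{-\varphi}|f|_W.\label{el2}
\end{gather}

\begin{lemma}[Moments]\label{lem:mom}
Let $1\le s\le x$, let $0<\gamma\le\beta-\frac12$ not be an integer, and put
$m=\lceil\gamma\rceil$. If
$|\partial_y^j\Gamma_n|\le x^{-j/2}e^{-c|y|/\sqrt x}$ for all $n$ and $j\le m$, then
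\[
\Big[\Gamma\star f-\sum_{j<m}\frac{(-1)^j}{j!}\M(y^jf)\,\partial_y^j\Gamma\Big]_x
\lesssim s^{\frac12}(s/x)^{\frac\gamma2}[f]_s.
\]
The bound with $j=0$ alone implies $[\Gamma\star f]_x\lesssim s^{1/2}[f]_s$.
\end{lemma}

\begin{proof}
Let $\upsilon=|y|/\sqrt x$, and split $f=f^<+f^>$ at $\upsilon=1$. By Taylor's
formula, $f^<$ contributes $\lesssim\|\upsilon^mf^<\|_1$. The moments of $f^>$
contribute $\lesssim\|\upsilon^{m-1}f^>\|_1$. Since $m-1<\gamma<m$, the
Cauchy--Schwarz inequality bounds both by $Cx^{1/4}\|\upsilon^{\gamma+1/2}f\|_2$.
Young's inequality and $\varpi_x(y)\le\varpi_x(y-y')\varpi_x(y')$ give
$[\Gamma\star f^>]_x\lesssim x^{1/4}\|\upsilon^\beta f\|_2$. Now use
\[
x^{\frac14}\|\upsilon^{\beta'}f\|_2\le
s^{\frac12}(s/x)^{\frac{\beta'}2-\frac14}[f]_s\qquad(0\le\beta'\le\beta).
\]
For the last claim, use $[\Gamma\star f^<]_x\lesssim\|f\|_1$ in place of Taylor's
formula.
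\end{proof}

Say that a kernel $\Gamma$ has \emph{order} $\alpha\ge0$ if, uniformly in $n$,
\[
|\Gamma_n|\lesssim x^{-\frac12-\alpha}e^{-|y|/4\sqrt x}\quad(x\ge1),\qquad
|\Gamma_n|\lesssim R^{-1}e^{-R/4}\quad(x<1).
\]
By Lemma \ref{lem:ker}, the kernels $E$, $\nabla E$ and $x_0^{-\varphi}\partial_xE$
have orders $0$, $\frac12$ and $1$. For a kernel of order $\alpha$ and $d\le x$,
\begin{equation}\label{slices}
\|\varpi_x\Gamma_n(d)\|_{L^1}+\jp d^{\frac14}\|\Gamma_n(d)\|_{L^2}\lesssim
\begin{cases}d^{-\alpha},&d\ge1,\\|d|^{-1/2}e^{-|d|/10},&d<1.\end{cases}
\end{equation}

\begin{lemma}\label{lem:conv}
If $\Gamma$ has order $\alpha$ and $[f(s)]_s\le s^{-a}$ for $s\ge x_0$, where
$a\ge0$, then
\[
[\Gamma*f]_x\lesssim x^{-a}\int_1^xs^{-\alpha}\dd s
+x^{-\frac12-\alpha}\int_{x_0}^xs^{\frac12-a}\dd s.
\]
The first term accounts for the sources at $s\ge x/2$, and the second for the rest.
\end{lemma}

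\begin{proof}
For $s\ge x/2$ use
$[\Gamma(x-s)\star f(s)]_x\le\sup_n\|\varpi_x\Gamma_n(x-s)\|_{L^1}[f(s)]_x$ and
\eqref{slices}. Here $[f]_x\lesssim(1+s/x)^\beta[f]_s$, and the exponential absorbs
this factor when $s>x$. For $s\le x/2$ use the last claim of Lemma \ref{lem:mom}.
\end{proof}

\subsection{The `linear' terms}

\begin{proposition}\label{prop:lin}
Let $\zeta=\Pi\zeta$, $\M w_0=0$ and $\|(\zeta,w)\|_0\le1$. Then
$\|\Lin(\zeta,w)\|_*\lesssim1$. For $x\ge2x_0$, the velocity of $\Lin(\zeta,w)$
differs from $K_0(x-x_0)\star b$ by a term with $|\cdot|_V\lesssim1$.
\end{proposition}

\begin{proof}
\emph{The vorticity.} For $x\le2x_0$, Lemma \ref{lem:ker} gives
$\|\varpi_xK_n(x-x_0)\|_{L^1}\lesssim1$, so $|\ol|_W\lesssim1$. For $x\ge2x_0$,
apply Lemma \ref{lem:mom} to $x^{(1+j)/2}\partial_y^jK(x-x_0)$, $j=0,1$, with
$s=x_0$ and $\gamma$ slightly above $1$. Since $[w]_{x_0}\lesssim x_0^{-1}$, the
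remainder and the first moment contribute $O(x^{-1-j/2})$ to $[\partial_y^j\ol]_x$.
The zeroth moment is $O(x_0^{-1/2})$. It occurs only for $n\ne0$, where the kernel
has the extra factor $\exp(-cx/x_0^{2\varphi})\lesssim(x_0/x)^{1/2}$. So again
$|\ol|_W\lesssim1$.

\emph{Its velocity.} The function $K_0\star b=-\I\ol_0$ is real. Since
$\M\ol_0=0$,
\[
\|\I\ol_0\|_\infty\le\|\ol\|_1\lesssim x^{-1/2},\qquad
\|\I\ol_0\|_1\le\|y\ol\|_1\lesssim1.
\]
Its $y$-derivative is $-\ol_0$, so it is bounded in $U_*$. The other terms coming
from \eqref{Z} are bounded in $V$ by \eqref{el2}. Indeed, for $n\ne0$ the norm of
$Y^{-1}$ is at most $1/\tau\lesssim x^\varphi$. The operators $T$ and $J$ are
bounded on every $L^m$. And $J\partial_y$ is bounded on $L^r$ by Mikhlin's theorem.

\emph{The potential flow.} As $\Re\zeta=-\H\Im\zeta$, all of $\zeta$ obeys the $L^p$
and $L^r$ bounds contained in $|\cdot|_V$. Hence $|\Re\zeta|_{U_*}\lesssim1$. This
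settles $x\le2x_0$, because the Poisson kernel is positive with mass one. For
$x\ge2x_0$, $m\ge p$ and $j=0,1$, Young's inequality gives
\[
\|\partial_y^jN(x-x_0)\star\zeta\|_m\lesssim
x^{-j-\frac1p+\frac1m}x_0^{-1+\varphi+\frac1p}\le x^{-j-1+\varphi+\frac1m},
\]
since the exponent of $x_0$ is positive. As $p<2<r$, this is the bound in $V$.
\end{proof}

\subsection{The nonlinear terms}

\begin{proposition}\label{prop:bil}
We have $\|\B(X,X')\|_*\lesssim x_0^{-\kappa}\|X\|\|X'\|$, and every velocity term
of $\B$ other than $\Re\Psi$ obeys this bound in $V$. Moreover, at $x=x_0$,
\begin{equation}\label{bdry}
|T\Pi(zz')|_V\lesssim x_0^{-\kappa}\|X\|_*\|X'\|_*.
\end{equation}
\end{proposition}

\begin{proof}
Let $\|X\|,\|X'\|\le1$. H\"older's inequality gives, for $1\le m\le r$,
\begin{equation}\label{Fb}
[F]_x\lesssim x^{-\frac32},\qquad[Q]_x\lesssim x^{-2+\varphi},\qquad
\|\partial_yF\|_m\lesssim x^{-2+\eta+\frac1{2m}}.
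\end{equation}
By Lemma \ref{lem:conv}, every kernel of order $\alpha\le1$ therefore satisfies
\begin{equation}\label{GF}
[\Gamma*F]_x\lesssim x^{-\frac12-\alpha}\ln x,\qquad
[\Gamma*Q]_x\lesssim x_0^{-\kappa}x^{-\frac12-\alpha}.
\end{equation}

\emph{The terms with $\nabla E$.} We claim that
\begin{equation}\label{Wb}
|\partial_yE*Q|_W+|\partial_xE*F|_W\lesssim x_0^{-\kappa},\qquad
|\partial_yE*F|_W\lesssim\ln x.
\end{equation}
The weighted $L^2$ parts follow from \eqref{GF}. For the $y$-derivatives, choose
$\theta$ with $2\varphi<\theta<1-4\eta$, and split the integral over the source
point $s$ at $x-s=x^\theta$.

Where $x-s\le x^\theta$ we have $s\gtrsim x$, and we differentiate the source. By
\eqref{slices}, the $L^1$ and $L^2$ norms of $\nabla E_n(x-s)$ have integrals
$O(x^{\theta/2})$ and $O(x^{\theta/4})$ over this range. With \eqref{Fb} for
$m=1,2$, the contribution is $O(x^{-3/2+\eta+\theta/2})$ in $L^1$ and
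$O(x^{-7/4+\eta+\theta/4})$ in $L^\infty$. Its share of $|\cdot|_W$ is thus
$O(x^{\eta-(1-\theta)/4})=O(x^{-\kappa})$.

Where $x-s>x^\theta$, we differentiate the kernel. Cut off to this range,
$\partial_y^2E$ and $x^{\theta/2-\varphi}\partial_x\partial_yE$ have order $1$, by
Lemma \ref{lem:ker}. So \eqref{GF} applies, and \eqref{Wb} follows.

Now \eqref{Wb} bounds $\Im D\Psi=\partial_xE*P+\partial_yE*Q$ in $W$. By
\eqref{el2}, it also bounds $TD\Psi$ in $V$. Together with \eqref{GF} for
$\alpha=0$, it bounds the real function $\Re\Psi=E*Q$ in $U_*$.

\emph{The term $(1-T)\Psi$.} Only $n\ne0$ occurs. With $\ell=x_0^{2\varphi}$, Lemma
\ref{lem:ker} gives $\|E_n(d)\|_{L^1}\lesssim(1+|d|^{-1/2})e^{-c|d|/\ell}$. Also
$x/s\le1+|x-s|/\ell$, because $s\ge x_0\ge\ell$. So convolution with $E_n$ preserves
any power decay in $x$ of an $L^m$ norm, at the cost of a factor $C\ell$. By
\eqref{Fb} and \eqref{par},
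\[
|(1-T)\Psi|_V\lesssim x_0^{2\varphi}
\big(x^{-\frac12-\varphi}+x^{-\frac12+\eta-\xi}\big)\lesssim x_0^{-\kappa}.
\]

\emph{The term $N*F$.} We have
$\|\partial_y^jN(d)\|_{L^m}\lesssim|d|^{-1-j+1/m}$ for $j=0,1$, except when $j=0$
and $m=1$. For small $\epsilon>0$, the $L^{1/(1-2\epsilon)}$ norm of $F(s)$ is
$O(s^{-1-\epsilon})$. Hence, for $m=p$ and $m=\infty$,
\[
\|N*F\|_m\lesssim\int_{x_0}^\infty|x-s|^{-1+\frac1m+2\epsilon}s^{-1-\epsilon}\dd s
\lesssim x^{-1+\frac1m+2\epsilon}.
\]
For the derivative, use $\|\partial_yN\|_{L^r}\|F\|_1$ when $s\le x/2$,
$\|N\|_{L^r}\|\partial_yF\|_1$ when $|x-s|\le1$, and
$\|\partial_yN\|_{L^1}\|F\|_r$ elsewhere. This gives
\[
\|\partial_yN*F\|_r\lesssim x^{-2+\frac1r}\ln x+x^{-\frac32+\eta}
+x^{-\frac32+\frac1{2r}}\ln x.
\]
Taking $2\epsilon<\varphi$, we get $|N*F|_V\lesssim x^{-\kappa}$.

\emph{The boundary term.} If $\|X\|_*,\|X'\|_*\le1$, then at $x_0$ we have
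$\|zz'\|_m\lesssim x_0^{-1+1/m}$ for $p\le m<\infty$, and
$\|\partial_y(zz')\|_r\lesssim x_0^{-3/2+1/(2r)}$. The operator $T\Pi$ preserves
these bounds. For the sup norm use
$\|f\|_\infty\lesssim\|f\|_m+\|\partial_yf\|_r$ with $1/m<\varphi$. This proves
\eqref{bdry}.
\end{proof}

The Fourier coefficients of $\Lin$ and $\B$ are continuous on $\Omega_+$. Indeed,
$K(d)$ and the Poisson kernel are approximate identities as $d\to0$, and the
integrals in $\B$ have bounded sources, locally integrable kernels and locally
uniformly convergent tails.

\section{Existence and uniqueness results}\label{sec:ex}

\begin{proof}[Proof of Theorem \ref{thm:exist}(a)]
Let $(z^\flat,\omega^\flat)=X-\B(X,X)$. By Proposition \ref{prop:bil}, its norm is
$\lesssim M:=\|X\|+x_0^{-\kappa}\|X\|^2$. By Lemma \ref{lem:alg},
$L\omega^\flat=0$ and $\bar Dz^\flat=i\omega^\flat$. In Fourier variables, the first
equation reads $(\partial_x+\lambda)(\partial_x-1-\lambda)\hat\omega^\flat_n=0$.
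Boundedness in $L^2({\rm d}y)$ excludes the growing exponential. So
$\omega^\flat=\ol$ with $w=\omega^\flat(x_0)$.

The integral of $\ol_0$ over the square $[s,2s]\times[-s,s]$ is $s\M w_0+O(1)$. It
is also the circulation of $z^\flat_0$ around the square, which is $O(s^{1/2})$.
Hence $\M w_0=0$.

By Proposition \ref{prop:lin}, $z^\flat-Z\ol$ is bounded and continuous. It is
annihilated by $\bar D$. So it is the Poisson integral of its trace $\zeta\in L^q$,
its real and imaginary parts are conjugate, and $\zeta=\Pi\zeta$. Thus
$X=\Lin(\zeta,w)+\B(X,X)$ with $\|(\zeta,w)\|_0\lesssim M$. Propositions
\ref{prop:lin} and \ref{prop:bil} now give
\begin{equation}\label{star}
\|X\|_*\lesssim M.
\end{equation}
Define $\nu+i\mu$ by the first equation in \eqref{Izeta}. It is fixed by $\Pi$, so
$\mu=\H\nu$. By \eqref{bdry}, $(\nu,w)$ has norm $\lesssim M+x_0^{-\kappa}M^2$.
The data are unique, because \eqref{Iw}--\eqref{Izeta} at $x=x_0$ determine $w$,
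$\zeta$ and $\nu$ in turn.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}(b)]
Equations \eqref{Iw}--\eqref{Izeta} read $X=\Lin(\nu+i\mu,w)+\B'(X,X)$, where
\[
\B'(X,X')=\B(X,X')-\tfrac12\Lin\big(T\Pi(zz')(x_0),0\big).
\]
By Propositions \ref{prop:lin} and \ref{prop:bil}, for some $C_1$,
\[
\|\Lin(\nu+i\mu,w)\|_*\le C_1\rho,\qquad
\|\B'(X,X')\|_*\le C_1x_0^{-\kappa}\|X\|_*\|X'\|_*.
\]
If $4C_1^2\rho<x_0^\kappa$, the right side of the equation is a contraction of the
ball of radius $2C_1\rho$ in $\W_*$. Its fixed point solves \eqref{PDE} by Lemma
\ref{lem:alg}. It is stationary if the data are.

Two solutions with the same data satisfy
\[
\|X-X'\|_*\le C_1x_0^{-\kappa}\big(\|X\|_*+\|X'\|_*\big)\|X-X'\|_*.
\]
By \eqref{star}, they coincide if their norms are at most $Ccx_0^\kappa$ and $c$ is
small.
\end{proof}

\section{Asymptotics}\label{sec:as}

From now on we fix $X\in\Cu$ and $\varphi<\varphi_0<\frac12$, and constants may
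depend on $X$, $x_0$ and $\tau$. We take $x\ge2x_0$ and assume only \eqref{par} on
$\beta$. Put
\[
\delta=\min\big(\tfrac12-\varphi_0,\ \tfrac\beta2-\tfrac34\big),\qquad
A=K_0(x-x_0)\star b+E_0*Q_0,\qquad \Theta=K_0(x-x_0)\star b-(\M b)\,G.
\]

\subsection{The `linear' terms}

\begin{lemma}\label{lem:theta}
We have $\|\Theta\|_\infty+x^{1/2}[\partial_y\Theta]_x\lesssim x^{-1/2-\delta}$. If
$0<\sigma<\frac12$ and $\beta\ge\frac52+2\sigma$, then
$\|\Theta-c\,G_y\|_\infty\lesssim x^{-1-\sigma}$ for some constant $c$.
\end{lemma}

\begin{proof}
We have $\partial_y\Theta=-K_0\star w_0-(\M b)G_y$, with $\M w_0=0$ and
$\M(yw_0)=\M b$. Expand $K_0\star w_0$ by Lemma \ref{lem:mom}, with $s=x_0$ and
$\gamma=1+2\delta$, respectively $\gamma=2+2\sigma$. Then replace $\partial_yK_0$
and $\partial_y^2K_0$ by $G_y$ and $G_{yy}$, using \eqref{heat} with $\theta$ close
to $1$. This gives $[\partial_y\Theta]_x\lesssim x^{-1-\delta}$, respectively
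$[\partial_y\Theta-c\,G_{yy}]_x\lesssim x^{-3/2-\sigma}$. Integrate in $y$ and use
\eqref{el1}.
\end{proof}

\subsection{The nonlinear terms}

\begin{lemma}\label{lem:exp}
Let $0<\gamma<\min(2,\beta-\frac12)$ with $\gamma\ne1$. Let $f$ be stationary, with
$[f(s)]_s\lesssim s^{-(3+\gamma)/2}$. Put $c_0=\int_{\Omega_+}f$, and put
$c_1=-\int_{\Omega_+}yf$ if $\gamma>1$ and $c_1=0$ otherwise. Then
\[
\big[\partial_y^j(E_0*f-c_0G-c_1G_y)\big]_x\lesssim x^{-\frac{1+j+\gamma}2},
\qquad j=0,1.
\]
\end{lemma}

\begin{proof}
The sources at $s\ge x/2$ contribute an admissible error to $\partial_y^jE_0*f$, by
Lemma \ref{lem:conv}. They do so to the moment terms as well, by \eqref{el1}. For
$s\le x/2$, take $\gamma'$ slightly above $\gamma$. Replace $E_0(x-s)$ by $G(x)$,
using \eqref{heat} with $\theta=\gamma'/2$ and the last claim of Lemma
\ref{lem:mom}. Then expand $\partial_y^jG(x)\star f(s)$ by Lemma \ref{lem:mom} with
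exponent $\gamma'$. Both errors are
$\lesssim x^{-(1+j)/2}s^{-1-\gamma/2}(s/x)^{\gamma'/2}$. Integrate over $s\le x/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asym}(a)]
Since $x_0$ is fixed, $\partial_xE$ has order $1$. So do $E$ and $\nabla E$ on the
modes $n\neq0$. By \eqref{GF},
\begin{equation}\label{osc}
[\partial_x\Psi]_x+[\Psi-\Psi_0]_x+[\nabla(\Psi-\Psi_0)]_x\lesssim x^{-\frac32}\ln x.
\end{equation}
The modes $n\ne0$ of $\ol$ and $Z\ol$ are exponentially small. Thus \eqref{Iw}, and
\eqref{Iz} with Propositions \ref{prop:lin} and \ref{prop:bil}, give
\begin{equation}\label{zA}
[\omega+\partial_yA]_x\lesssim x^{-\frac32}\ln x,\qquad
\|z-A\|_\infty\lesssim x^{-1+\varphi}.
\end{equation}
Apply Lemma \ref{lem:exp} to $Q_0$ with $\gamma=1-2\varphi_0$, and add Lemma
\ref{lem:theta}. We get
\begin{equation}\label{AG}
\|A-a_1G\|_\infty+x^{\frac12}[\partial_y(A-a_1G)]_x\lesssim x^{-\frac12-\delta}.
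\end{equation}
Hence
\begin{equation}\label{first}
\|u-a_1G\|_\infty\lesssim x^{-\frac12-\delta},\qquad
[\omega-\omega_\ba]_x\lesssim x^{-1-\delta}.
\end{equation}
If $\beta\ge\frac52-2\varphi_0$, then $\delta=\frac12-\varphi_0$. The bound on $v$
holds by definition of $\W$.
\end{proof}

\section{Refined asymptotics}\label{sec:ref}

\begin{proposition}\label{prop:ref}
Assume $\S\nu,\S\mu\in L^1_{1/2-\varphi_0}$, and let $0<\delta'<\delta$. Take the
coefficients as in Theorem \ref{thm:asym}. Then, for some $a_4$,
\[
\|v-v_\ba\|_\infty\lesssim x^{-1-\delta},\qquad
\|u-u_\ba-\Theta\|_\infty\lesssim x^{-1-\delta'}.
\]
\end{proposition}

Theorem \ref{thm:asym}(b) follows at once. Under its hypotheses
$\delta=\frac12-\varphi_0$, so we may take $\delta'=\sigma$. Lemma \ref{lem:theta}
then absorbs $\Theta$ into $a_4G_y$. We prove the proposition in two steps.

\subsection{The transverse velocity}

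Write $f\equiv g$ if $\|f-g\|_\infty\lesssim x^{-3/2+\varphi_0}$. For
$0\le s\le x/2$,
\begin{equation}\label{Ndiff}
|N(x-s,y-y')-N(x,y)|\lesssim x^{-1}\min\big(1,(s+|y'|)/x\big).
\end{equation}
The reflection of $\nu+i\mu$ has its spectrum in $k>0$. Hence, by \eqref{Ndiff},
\[
N(x-x_0)\star(\nu+i\mu)=N(x-x_0)\star\S(\nu+i\mu)\equiv\M\S(\nu+i\mu)\,N.
\]

Next, $N*Q\equiv(\int_{\Omega_+}Q)N$. For the sources at $s\le x/2$, use
\eqref{Ndiff} and $\|(s+|y|)Q(s)\|_1\lesssim s^{-1/2+\varphi}$. Those at $s\ge x/2$
contribute $O(x^{-3/2+\varphi})$ to the right side. To the left side they
contribute, by Young's inequality as in Proposition \ref{prop:bil},
\[
\lesssim\int_{x/2}^\infty|x-s|^{-1+2\epsilon}s^{-\frac32+\varphi-\epsilon}\dd s
\lesssim x^{-\frac32+\varphi+\epsilon}.
\]
On the modes $n\neq0$ we have $TN=Y^{-1}\partial_yN=O(x^{-2})$. Therefore
$TN*Q\equiv(\int_{\Omega_+}Q_0)N$.

The other terms of \eqref{Iz2} are simpler. By \eqref{Z},
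$Z\ol\equiv(1-i\partial_y)K_0\star b$. By \eqref{osc},
$\Re\Psi-(1-T)\Psi-TD\Psi\equiv E_0*Q_0-i\partial_yE_0*F_0$. By \eqref{zA},
$Tz^2\equiv A^2$, because $A$ is stationary and $O(x^{-1/2})$. Altogether,
\begin{equation}\label{zref}
z\equiv A-i\partial_yA+\partial_yE_0*P_0-\tfrac12A^2+2(a_2+ia_3)N.
\end{equation}
The imaginary part of \eqref{zref}, with \eqref{AG}, gives the bound on $v-v_\ba$.

\subsection{The longitudinal velocity}

We have $v_\ba=-a_1G_y+a_3/\pi x+O(|y|/x^2)$. Insert this, the bound just proved
and \eqref{first} into $P=u\omega$ and $Q=v\omega$, and average in time. We obtain
\begin{equation}\label{PQ}
[P_0-P_*]_x\lesssim x^{-\frac32-\delta},\qquad[Q_0-Q_*]_x\lesssim x^{-2-\delta},
\end{equation}
where $P_*=-a_1^2GG_y$ and $Q_*=a_1^2G_y^2+a_6G_y/x$. Both $\Phi$ and $G_y$ solve
the heat equation. So $u_*=(\frac12a_1^2\Phi+a_6\ln x)G_y$ satisfies
\[
(\partial_x-\partial_y^2)u_*=-a_1^2GG_{yy}+a_6G_y/x=Q_*+\partial_yP_*.
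\]
Let $\chi(x)$ be smooth, equal to $0$ for $x\le x_0$ and to $1$ for $x\ge2x_0$.
Integration by parts gives $\chi u_*=E_0*L(\chi u_*)$. Hence
\begin{equation}\label{sub}
E_0*Q_0+\partial_yE_0*P_0-\chi u_*=E_0*f+\partial_yE_0*g,
\end{equation}
with $f=Q_0+\chi\partial_yP_*-L(\chi u_*)$ and $g=P_0-\chi P_*$. For $x\ge2x_0$ we
have $f=Q_0-Q_*+\partial_x^2u_*$, and $[\partial_x^2u_*]_x\lesssim x^{-3}\ln x$.

By \eqref{PQ}, Lemma \ref{lem:exp} applies to $f$ with $\gamma=1+2\delta'$, and to
$g$ with $\gamma=2\delta'$. So \eqref{sub} equals $c_0G+a_4G_y+O(x^{-1-\delta'})$
for some constants $c_0,a_4$. On the other hand, by Lemma \ref{lem:exp} and
\eqref{GF}, its left side is $(\int_{\Omega_+}Q_0)G+o(x^{-1/2})$. Thus
$c_0=\int_{\Omega_+}Q_0$, and
\[
A+\partial_yE_0*P_0=\Theta+a_1G+u_*+a_4G_y+O(x^{-1-\delta'}).
\]
Finally, $A^2=a_1^2G^2+O(x^{-1-\delta})$ by \eqref{AG}. The real part of
\eqref{zref} now completes the proof of Proposition \ref{prop:ref}.\qed

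\section{Estimates on the boundary data}\label{sec:bd}

\begin{proof}[Proof of Theorem \ref{thm:exist}(c)]
At $x=x_0$, equation \eqref{Iz2} reads
\begin{equation}\label{trace}
z+\tfrac12Tz^2=\nu+i\mu+b+f-2\int_{x_0}^\infty g_s\dd s,\qquad
g_s=TN(x_0-s)\star Q(s),
\end{equation}
where $f=Zw-b+\Re\Psi-(1-T)\Psi-TD\Psi$ is bounded. The symbols of $T$, $J$,
$J\partial_y$ and, for $n\neq0$, $Y^{-1}$ are bounded together with their
derivatives, uniformly in $n$. So these operators preserve the condition
$\|\jp y\,\cdot\|_2<\infty$. Consequently $f$ satisfies this condition, and by
hypothesis so does $Tz^2$. Both therefore lie in $L^1_\gamma$, as $\gamma<\frac12$.

The function $\hat g_s$ is supported in $k>0$, so the transform of $\S g_s$ is
$\hat g_s(|k|)$, which has no jump at $0$. Now
$\hat g_s=-e^{-k(s-x_0)}\,T\hat Q(s)$ for $k>0$, and Plancherel's identity gives
\[
\|(s+|y|)\S g_s\|_2\lesssim s^{\frac12}\|Q(s)\|_1+s^{-\frac12}\|yQ(s)\|_1
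\lesssim s^{-1+\varphi}\qquad(s\ge2x_0).
\]
For $s\le2x_0$, the left side is bounded by $C\|\jp yQ(s)\|_2$. By the
Cauchy--Schwarz inequality,
$\|\jp y^\gamma\S g_s\|_1\lesssim s^{\gamma-3/2+\varphi}=s^{-1-(\varphi_0-\varphi)}$,
which is integrable in $s$. We have shown, for every $\beta>\frac32$, that
\begin{equation}\label{symm}
\S\big(z(x_0)-\nu-i\mu-b\big)\in L^1_\gamma.
\end{equation}
If $\beta>2-\varphi_0$, then
$\|\jp y^\gamma b\|_1\lesssim\|\jp y^{\gamma+1}w\|_1<\infty$ by \eqref{el1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Take $b=\epsilon\jp y^{-1-\alpha}$ and $w=-b'$, where $\beta-\frac32<\alpha<2$ and
$\alpha\ne1$. For $\nu=0$ or $\nu=-b$ the pair $(\nu,w)$ is in $\Ci$. For small
$\epsilon>0$, Theorem \ref{thm:exist}(b) provides a stationary solution with these
data.

Let $\nu=0$. By \eqref{heat}, the substitution $y=\sqrt x\,\upsilon$ and dominated
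convergence,
\[
x^{\frac{1+\alpha}2}\,\Theta(x,0)\longrightarrow
\epsilon\int_{\bf R}\big(G(1,\upsilon)-G(1,0)\big)|\upsilon|^{-1-\alpha}\dd\upsilon<0.
\]
For any coefficients, $u_\ba(x,0)$ is a combination of $x^{-1/2}$ and $x^{-1}$. So
it cannot cancel $\Theta(x,0)$ in Proposition \ref{prop:ref}. For (i), choose
$\alpha<1-2\varphi_0$. For (ii), choose $\alpha<\frac54-2\varphi_0$ and
$\delta'=\frac18$, which is allowed because $\delta\ge\frac5{28}$.

For (iii), let $\nu=-b$ and $\alpha\le\gamma$. Then $\S\nu\notin L^1_\gamma$,
whereas $\S(\nu+i\mu+b)=0$ since $\mu$ is odd. By \eqref{symm}, it suffices to check
that $|y|^{1/2}z(x_0)\in L^4$. For small $\epsilon$ we have
$|z|\le2|z+\frac12z^2|$, so we may use \eqref{trace}. There $\nu+b=0$,
$\mu=O(\jp y^{-1})$ and $\||y|^{1/2}f\|_4^2\le\|f\|_\infty\|yf\|_2$. Lastly, Young's
inequality gives the integrable bound
\[
\||y|^{\frac12}g_s\|_4\lesssim(s-x_0)^{-\frac14}s^{-\frac32+\varphi}
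+(s-x_0)^{-\frac34}s^{-\frac54+\varphi}.\qedhere
\]
\end{proof}

\section{Application to the exterior problem}\label{sec:PR}

We prove Corollary \ref{cor:PR} from the same classical estimates as
\cite[Section 8]{vB}; see \cite{Smith,Bab,Clark,Galdi}. They say that a physically
reasonable flow satisfies, for some $c>0$, every $\epsilon>0$ and large $R$,
\begin{gather*}
|u|\lesssim R^{-\frac12},\qquad|u|\lesssim R^{-1+\epsilon}\ \text{ if }|y|\ge x,\qquad
|v|+|\partial_yu|+R^{\frac12}|\partial_yv|\lesssim R^{-1+\epsilon},\\
|\omega|+R^{\frac12}|\partial_y\omega|\lesssim R^{-1}e^{-c(R-x)}.
\end{gather*}
Take $\varphi$ small, $\eta=\xi=\varphi$, $q=p$ with $0<1-\frac1p<\varphi$,
$r>1/\varphi$, and any $\beta\ge3$. Recall that $R-x\ge|y|/\sqrt x-1$ for $x\ge1$.
Integration in $y$, with $\epsilon$ small, gives $X\in\Cu$ and
$|y|^{1/2}z(x_0)\in L^4$ for large $x_0$.

For the symmetric part we use the flow upstream of $x_0$. Let $\chi$ be smooth,
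equal to $0$ near the obstacle and to $1$ outside a disc contained in $\{x<x_0\}$.
The function $g=1_{x<x_0}\bar D(\chi z)$ is bounded and decays exponentially. Let
$h$ be its convolution with $N$ over the plane. Then
$h=(\int g)N+O(R^{-2})$, so $\S h(x_0)=O(\jp y^{-2})$.

In $x<x_0$, the function $\chi z-h$ is bounded and annihilated by $\bar D$. Its
trace is in $L^2$, and so has spectrum in $k>0$. Therefore $\Pi z(x_0)=h(x_0)$.
Apply $\Pi$ to \eqref{trace}, noting that $\Pi g_s=0$ and $T=1$. We get
\[
\nu+i\mu=h(x_0)+\Pi\tilde f,\qquad\tilde f=\tfrac12z^2-b-f,\qquad
\jp y\tilde f\in L^2.
\]
The transform of $\S\Pi\tilde f$ is the transform of $\tilde f$ evaluated at $-|k|$,
so it lies in $H^1$. Hence $\S(\nu+i\mu)\in L^1_\gamma$ for every $\gamma<\frac12$.
Theorem \ref{thm:exist}(c) gives the same for $\S z(x_0)$. Theorem \ref{thm:asym}
now applies with $\varphi_0$ close to $0$ and $\sigma$ close to $\frac12$.\qed

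\appendix
\section{Kernel estimates}

\begin{lemma}\label{lem:ker}
Let $e_0=1$, and $e_n=\exp(-cx/x_0^{2\varphi})$ for $n\ne0$, with $c>0$ small. The
following bounds hold uniformly in $n$, $\tau$ and $x_0$. For $x\ge1$ and $j\ge0$,
\begin{align*}
|\partial_y^jE_n|+|\partial_y^jK_n|&\lesssim x^{-\frac{1+j}2}e^{-|y|/4\sqrt x}\,e_n,\\
|\partial_y^j\partial_xE_n|&\lesssim x^{-\frac{1+j}2}
\min\big(x^{-\frac12},x_0^\varphi/x\big)\,e^{-|y|/4\sqrt x}\,e_n.
\end{align*}
For $x<1$ we have $|E_n|+|\nabla E_n|\lesssim R^{-1}e^{-R/4}$, and for $0<x<1$ we
have $|K_n|\lesssim xR^{-2}e^{-R/4}$. Finally, let $\Gamma$ be $E_0$ or $K_0$, and
let $x\ge2$, $0\le s\le x/2$ and $0<\theta<1$. Then, for some $c_\theta>0$,
\begin{equation}\label{heat}
\big|\partial_y^j\big(\Gamma(x-s,y)-G(x,y)\big)\big|\lesssim
x^{-\frac{1+j}2}\Big(\frac{1+s}x\Big)^\theta e^{-c_\theta|y|/\sqrt x}.
\end{equation}
\end{lemma}

\begin{proof}
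Let $\lambda_*$ be the value of $\lambda$ at $k=0$, and put $a=\Re\lambda_*$ and
$\varkappa=\frac12+\lambda_*$. From $\lambda_*+\lambda_*^2=in\tau$ we get
\[
|\lambda_*|^2=a(1+2a)\le2a|\varkappa|,\qquad(n\tau)^2=a(1+a)(1+2a)^2.
\]
So $a=0$ for $n=0$, and $a\gtrsim\min(1,\tau^2)\gtrsim x_0^{-2\varphi}$ otherwise.
With $\phi=R-x$,
\[
E_n=e^{-\phi/2}B(R),\qquad B=e^{-\lambda_*R}I(R),\qquad
I(R)=\frac1{2\pi}\int_0^\infty
\frac{e^{-\varkappa R\theta}\dd\theta}{\sqrt{\theta^2+2\theta}}.
\]
We have $\frac12\le|\varkappa|\le\sqrt2\Re\varkappa$. Bounding the square root below
by $\sqrt{2\theta}$, or by $\theta$, gives
$|I^{(j)}|\lesssim R^{-j}|\varkappa R|^{-1/2}$ and $|I'|\lesssim1/R$. Hence
$|B|\lesssim R^{-1/2}e^{-aR}$ and $|B'|\lesssim1/R$ for all $R>0$. For $R\ge1$ and
$j\ge1$, using $|\lambda_*|\lesssim\sqrt a+a$,
\[
|B^{(j)}|\lesssim R^{-\frac12}(R^{-1}+|\lambda_*|)^je^{-aR}
\lesssim R^{-\frac12}\min\big(R^{-\frac12},x_0^\varphi/R\big)e^{-aR/2}.
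\]
Differentiation gives
\[
\partial_xE_n=e^{-\phi/2}\Big(\frac\phi{2R}B+\frac xRB'\Big),\qquad
K_n=\frac xR\,e^{-\phi/2}(B-2B').
\]
For $x<1$ we have $\phi\ge R-1$, and the stated bounds follow. For $x\ge1$, the
identity $y^2=\phi(\phi+2x)$ gives $|y|/\sqrt x\le1+\phi$ and
$|\partial_yR|\le(2\phi/R)^{1/2}$. Also
$|\partial_y^jR|\lesssim R^{1-j}\le R^{-j/2}$ for $j\ge2$. So each $y$-derivative
gains $R^{-1/2}$, at the cost of a power of $1+\phi$ that is absorbed by
$e^{-\phi/4}$. This proves the bounds for $x\ge1$.

For $n=0$, $\lambda$ is real, $k^2-\lambda=\lambda^2$ and
$\lambda\gtrsim\min(k^2,|k|)$. The symbols of $\Gamma(x-s)$ and $G(x)$ therefore
differ by at most
\[
(2\lambda+\lambda s+\lambda^2x)e^{-\lambda x/2}\lesssim\frac{1+s}x\,e^{-\lambda x/4}.
\]
Integration against $|k|^j$ gives \eqref{heat} with $\theta=1$ and no exponential
factor. The first bound of the lemma gives it with $\theta=0$. Take the weighted
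geometric mean of the two.
\end{proof}

\end{document}
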